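\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{restate}{Theorem \ref{thm:stable}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Equitable $\Delta$-Choosability of Graphs Without Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2003, Kostochka, Pelsmajer, and West conjectured that a connected graph with maximum degree $\Delta\ge3$ is equitably $\Delta$-choosable unless it is complete or is $K_{\Delta,\Delta}$ with $\Delta$ odd. This is the list version of the Chen--Lih--Wu Conjecture. For each $\varepsilon>0$ and all sufficiently large $\Delta$, we prove the conjecture for every graph with clique number at most $(1-\varepsilon)\Delta$, with no restriction on its order. More generally, suppose that a $K_{\Delta+1}$-free graph with maximum degree $\Delta$ and $n>2\Delta$ vertices is not equitably $\Delta$-choosable. We prove that it has $(1-o(1))(\lceil n/\Delta\rceil-2)$ vertex disjoint cliques of order $(1-o(1))\Delta$. This number of cliques is asymptotically best possible.
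\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. We write $\Delta(G)$ and $\omega(G)$ for the maximum degree and clique number of $G$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex. For disjoint $X,Y\subseteq V(G)$, we let $d_X(v)=|N(v)\cap X|$, we let $e(X)$ count the edges inside $X$, and we let $e(X,Y)$ count the edges between $X$ and $Y$.

\subsection{Equitable List Coloring and Maximum Degree}

A proper $k$-coloring is \emph{equitable} if its class sizes differ by at most one. Hajnal and Szemer\'edi~\cite{HS70} proved that $G$ has such a coloring whenever $k>\Delta(G)$; see~\cite{KK08,D26} for shorter proofs. Chen, Lih, and Wu~\cite{CLW94} conjectured that $\Delta(G)$ colors suffice for a connected graph other than a complete graph, an odd cycle, or $K_{k,k}$ with $k$ odd. Their conjecture has been verified for bipartite graphs~\cite{LW96}, for $\Delta(G)\le4$~\cite{KK12}, and for large graphs whose maximum degree is linear in their order~\cite{CLSW}.

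A \emph{$k$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $k$ colors, and an \emph{$L$-coloring} selects the color of each vertex from its list. A graph $G$ is \emph{equitably $k$-choosable} if, for every $k$-assignment $L$, some proper $L$-coloring uses each color at most $\lceil|V(G)|/k\rceil$ times. Kostochka, Pelsmajer, and West introduced this notion and made two conjectures.

\begin{conj}[\cite{KP03}]\label{conj:one}
Every graph $G$ is equitably $k$-choosable for each $k>\Delta(G)$.
\end{conj}

\begin{conj}[\cite{KP03}]\label{conj:two}
A connected graph $G$ with $\Delta(G)\ge3$ is equitably $\Delta(G)$-choosable unless it is complete or is $K_{k,k}$ for some odd $k$.
\end{conj}

Kierstead and Kostochka~\cite{KK13} proved Conjecture~\ref{conj:one} for $\Delta(G)\le7$. They also showed that $\Delta(G)+2$ colors suffice when $|V(G)|\ge\Delta(G)^3$. Conjecture~\ref{conj:two} is known for several sparse or highly structured classes. These include forests, interval graphs, and 2-degenerate graphs of maximum degree at least 5~\cite{KP03}, and planar graphs of maximum degree at least 9~\cite{KKX23}; see the survey~\cite{KKX25}. It is also known for graphs of small order, by the following result which we will use.

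\begin{thm}[\cite{KP03}]\label{thm:small}
If $k\ge\max\{\Delta(G),|V(G)|/2\}$, then $G$ is equitably $k$-choosable unless $G$ contains $K_{k+1}$, or $k$ is odd and $G=K_{k,k}$.
\end{thm}

One route to such results is proportional choosability~\cite{KM19}, a stronger property that prescribes each class size up to rounding. Mudrock~\cite{M26} showed that this property can require $2\Delta(G)$ colors. Grace and Mudrock~\cite{GM26} then proved that $\Delta(G)+\mathrm{col}(G)-1$ colors suffice when $G$ has an edge, where $\mathrm{col}(G)$ is the coloring number. The examples in~\cite{M26} are bipartite, so this route cannot reach $\Delta(G)$ colors even for bipartite graphs.

\subsection{Outline and Summary of Results}

We prove Conjecture~\ref{conj:two} for graphs of large maximum degree whose cliques are not close to the largest possible size. Connectivity is not needed.

\begin{thm}\label{thm:main}
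For each $\varepsilon>0$ there is a $k_0$ such that the following holds for all $k\ge k_0$. If $\Delta(G)\le k$ and $\omega(G)\le(1-\varepsilon)k$, then $G$ is equitably $k$-choosable, unless $k$ is odd and $G=K_{k,k}$.
\end{thm}

As far as we know, this is new even for bipartite graphs. It follows by applying the next theorem with $\varepsilon/2$ in place of $\varepsilon$. That theorem says that a graph for which $k$ colors fail must be almost covered by nearly largest cliques, apart from $2k$ vertices.

\begin{thm}\label{thm:stable}
For each $0<\varepsilon<1$ there is a $k_0$ such that the following holds for all $k\ge k_0$. Suppose $\Delta(G)\le k$, $G$ does not contain $K_{k+1}$, and $G$ is not equitably $k$-choosable. Let $m=\lceil|V(G)|/k\rceil$. Then either $k$ is odd and $G=K_{k,k}$, or $m\ge3$ and $G$ has at least $(1-\varepsilon)(m-2)$ vertex disjoint cliques of order at least $(1-\varepsilon)k$.
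\end{thm}

The number of cliques is asymptotically best possible. Let $k$ be odd, take the disjoint union of $K_{k,k}$ and $m-2$ copies of $K_k$, and give every vertex the list $[k]$. An equitable coloring would use each color exactly twice on $K_{k,k}$, which is impossible.

We do not settle Conjecture~\ref{conj:two} in full. Our argument leaves out small maximum degrees and the graphs that have the cliques described in Theorem~\ref{thm:stable}.

In Section~\ref{peeling} we remove optimally chosen color classes from a minimal counterexample until any remaining vertex can be left uncolored. In Section~\ref{excess} we show that most remaining vertices have exactly one neighbor in most removed classes, except for about $k$ vertices that behave like one side of $K_{k,k}$. In Section~\ref{cliques} we turn this into cliques.

Studying vertices with a single neighbor in a class, and showing that those with the same neighbor form a clique, are ideas from the Kierstead--Kostochka proof~\cite{KK08} of the Hajnal--Szemer\'edi Theorem. That proof recolors part of the graph by induction, which is not possible here because the lists on that part may be too short. The removal procedure and the weighted count in Lemma~\ref{lem:count} replace this step. Optimizing one class after another is in the spirit of Haxell's argument~\cite{H01}, and moving an uncolored vertex is familiar from proofs of Brooks' Theorem such as~\cite{Z18}.

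\section{Removing Color Classes One at a Time}\label{peeling}

Throughout the rest of the paper, $k,m\ge3$, $G$ is a $K_{k+1}$-free graph with $\Delta(G)\le k$ and $|V(G)|\le km$, and $L$ is a $k$-assignment for $G$. A \emph{coloring} always means a proper $L$-coloring, and it is \emph{bounded} if it uses each color at most $m$ times. We assume that $G$ has no bounded coloring, but that every proper induced subgraph has one. Given a partial coloring, a vertex $u$ is \emph{free} for a color $c$ if $c\in L(u)$ and $c$ does not appear on $N[u]$.

Take a bounded coloring of $G$ minus one vertex, and let $\cF$ be the set of colors that it uses $m$ times. Call all other colors \emph{light}, and let $a_0=k-|\cF|\ge1$.

\medskip\noindent\textbf{Step 0.} Let $U_0=V(G)$, and let $\cF_0$ be the set of all colors. A \emph{$0$-state} is a coloring of all but one vertex of $G$ that uses each color of $\cF$ exactly $m$ times and each light color fewer than $m$ times. Its \emph{score} is the number of vertices that are free for at least one light color. Choose a $0$-state of maximum score, and fix its class $V_c$ for each light color $c$. Let $U_1$ be the set of remaining vertices, and let $\cF_1=\cF$.

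\medskip\noindent\textbf{Step $i\ge1$.} We are given $U_i$ and $\cF_i$ with $|U_i|=|\cF_i|m+1$. An \emph{$i$-state} is a coloring of all but one vertex of $G[U_i]$ that uses each color of $\cF_i$ exactly $m$ times. Let $T_i$ be the set of vertices of $U_i$ that are uncolored in some $i$-state. If $T_i=U_i$, stop. Otherwise fix $z_i\in U_i-T_i$. The \emph{score} of an $i$-state is the number of vertices in $T_i$ that are free for the color of $z_i$. Choose an $i$-state of maximum score, let $c_i$ be the color of $z_i$ in it, and fix its class $V_{c_i}$. Let $U_{i+1}=U_i-V_{c_i}$ and $\cF_{i+1}=\cF_i-\{c_i\}$.

\medskip
Adding fixed classes to an $i$-state gives a $j$-state for any $j<i$. In particular, $T_{i+1}\subseteq T_i$. The uncolored vertex of a $0$-state is never free for a light color. Likewise, the uncolored vertex of a $j$-state with $j\ge1$ is never free for the color of $z_j$, since otherwise we could color it and uncolor $z_j$. Consequently, for $i\ge1$,
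\begin{equation}\label{eq:blocked}
\text{each $v\in T_i$ has a neighbor in $V_c$ for every $c\in L(v)-\cF_i$.}
\end{equation}

\begin{lem}\label{lem:walk}
The states can be chosen so that, for each $i$, $G[U_i]$ has a coloring with colors from $\cF_i$.
\end{lem}

\begin{proof}
For $i=0$ this is the list version of Brooks' Theorem~\cite{V76,ER80}: a $K_{k+1}$-free graph with maximum degree at most $k\ge3$ is $k$-choosable. Suppose $g$ is such a coloring of $G[U_i]$ and we do not stop at Step $i$. Among the $i$-states of maximum score, choose a state $f$ that agrees with $g$ on as many vertices as possible. Let $v$ be its uncolored vertex. It suffices to show that $v$ is free for a color in $\cF_i$. Such a color must lie in $\cF_{i+1}$, and giving it to $v$ completes the coloring of $G[U_{i+1}]$.

Suppose there is no such color. By~\eqref{eq:blocked}, all $k$ colors of $L(v)$ appear on $N(v)$, so the neighbors of $v$ have distinct colors from $L(v)$. For each $u\in N(v)\cap U_i$, giving the color of $u$ to $v$ and uncoloring $u$ therefore yields an $i$-state $f'$. The vertex $u$ is not counted in the score of $f$, since otherwise it would be free in $f'$ for a light color (if $i=0$) or for the color of $z_i$ (if $i\ge1$). Thus no vertex of $N[v]$ is counted in the score of $f$, and none of these exchanges lowers the score. Taking $u$ with $f(u)=g(v)$ increases the agreement with $g$, a contradiction.
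\end{proof}

We make the choices as in Lemma~\ref{lem:walk}. Suppose we stop at Step $r+1$, and let
\[
B=U_{r+1},\qquad \cB=\cF_{r+1},\qquad b=|\cB|,\qquad A=V(G)-B,\qquad a=a_0+r=k-b.
\]
Then $|B|=bm+1$, $b\ge1$, and $\omega(G[B])\le b$. For $0\le i\le r$, let $\cS_i$ consist of the light colors and $c_1,\dots,c_i$, and let $S_i$ be the union of their classes. Write $\cA=\cS_r$. Exactly $k-a_0-i$ colors lie outside $\cS_i$, and their classes had $m$ vertices each. Hence
\begin{equation}\label{eq:segment}
|L(u)\cap\cS_i|\ge a_0+i\quad\text{for all $u\in V(G)$},\qquad\text{and}\qquad |S_i|\le(a_0+i)m.
\end{equation}

For $y\in B$, let $f_y$ be a coloring of $G-y$ that consists of the fixed classes and an $(r+1)$-state. We will obtain contradictions by recoloring some vertices of $f_y$ and coloring $y$. Such a recoloring is an \emph{augmentation} in either of the following cases.
\begin{itemize}
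\item The result is bounded.
\item For some $l\in[r]$, only classes of colors in $\cF_l$ change, $z_l$ keeps its color, the class of $c_l$ gains one vertex, and all other classes keep their sizes.
\end{itemize}
There is no augmentation, since in the second case uncoloring $z_l$ would show that $z_l\in T_l$.

A color $c\in\cA$ \emph{precedes} a different color $c'$ if $c$ is light, if $c'\in\cB$, or if $c=c_i$ and $c'=c_j$ with $i<j$. In particular, two light colors precede each other. We say that $c$ precedes a vertex $u$ if $u\in B$, or if $u\in A$ and $c$ precedes the color of $u$.

If $y\in B$, $c\in L(y)\cap\cA$, and $N(y)\cap V_c=\{w\}$, then $w$ is a \emph{root} of $y$. Let $R$ be the set of all roots, and let $X=A-R$. Giving $y$ the color of its root $w$ and uncoloring $w$ shows that $w\in T_i$ when $c=c_i$. When $c$ is light, the same exchange shows that $w$ is free for no light color. Together with~\eqref{eq:blocked}, this gives:
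\begin{equation}\label{eq:rootblocked}
\text{each $u\in B\cup R$ has a neighbor in $V_c$ for every $c\in L(u)$ that precedes $u$.}
\end{equation}
A \emph{leaf} of a root $w\in V_c$ is a vertex $u\in B\cup R$ such that $c\in L(u)$, $c$ precedes $u$, and $N(u)\cap V_c=\{w\}$.

The \emph{excess} of $y\in B$ is $\ex(y)=d_A(y)-a$. By~\eqref{eq:segment} and~\eqref{eq:rootblocked}, $0\le\ex(y)\le b$, and $y$ has a root in all but at most $\ex(y)$ of the colors in $L(y)\cap\cA$. So $y$ has at least $a-\ex(y)$ roots and at most $2\,\ex(y)$ neighbors in $X$. Also, $d_B(y)\le b-\ex(y)$.

\begin{lem}\label{lem:leaves}
Let $y\in B$. For each root $w$ of $y$, let $t(y,w)$ be the number of leaves of $w$ outside $N[y]$. Then $\sum_w t(y,w)\le2\,\ex(y)$.
\end{lem}

\begin{proof}
For a light color $c$, let $F_c$ be the set of vertices that are free for $c$ and for no other light color. For $i\in[r]$, let $F_{c_i}$ be the set of vertices in $T_i$ that are free for $c_i$. By~\eqref{eq:blocked}, $F_c$ avoids $T_1$ when $c$ is light, and $F_{c_i}\subseteq T_i-T_{i+1}$. Hence these sets are pairwise disjoint. By~\eqref{eq:rootblocked}, they lie in $X$.

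Let $w\in V_c$ be a root of $y$. Let $i=0$ if $c$ is light, and otherwise let $c=c_i$. The coloring $f_y$ restricts to an $i$-state of maximum score. Give $y$ the color $c$ and uncolor $w$. Every vertex that stops being counted in the score lies in $F_c\cap N(y)$. Every leaf of $w$ outside $N[y]$ starts being counted: it becomes free for $c$, it was not counted before by~\eqref{eq:rootblocked}, and it lies in $T_i$ when $i\ge1$. Thus $t(y,w)\le|F_c\cap N(y)|$. Summing over $w$ gives a total of at most $d_X(y)\le2\,\ex(y)$.
\end{proof}

Call a root $w$ of $y$ \emph{clean for $y$} if $t(y,w)=0$. Two consequences will be used repeatedly.
\begin{enumerate}
\item[(C1)] Each $y\in B$ has a clean root in all but at most $3\,\ex(y)$ of the colors in $L(y)\cap\cA$.
\item[(C2)] The vertices of $B$ for which a given root is clean form a clique, so there are at most $b$ of them.
\end{enumerate}

\section{Bounding the Excess}\label{excess}

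\subsection{A Weighted Count}

A root may be free for a color that was removed later than its own. We show that the later class then sends many edges to earlier classes.

Let $j\in[r]$, and consider the colors $c$ preceding $c_j$ such that $V_c$ contains a root that is free for $c_j$. If there are none, no color is \emph{forced} for $c_j$, and we set $\phi_j=0$. Otherwise let $\pi_j$ be the last such color, where any one of them may be chosen if they are all light. The colors \emph{forced} for $c_j$ are $\pi_j$ and the colors that precede it. They form a set $\cS_i$ with $i<j$, and we set $\phi_j=a_0+i$. Let $\phi(u)=\phi_j$ for $u\in V_{c_j}$, and let $\phi(u)=0$ for $u\in S_0$.

Notice that
\begin{equation}\label{eq:forced}
\text{no vertex of $V_{c_j}$ is free for a color that precedes $\pi_j$.}
\end{equation}
Indeed, suppose $u\in V_{c_j}$ is free for such a color $c$. Take a root $w\in V_{\pi_j}$ of some $y\in B$ such that $w$ is free for $c_j$. Giving $y,w,u$ the colors $\pi_j,c_j,c$, respectively, is an augmentation.

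For distinct $c,c'\in\cA$, let $\rho(c,c')=2$ and $\rho(c',c)=0$ if $c'$ is forced for $c$. Give every other ordered pair weight $\rho=1$. By~\eqref{eq:rootblocked} and the choice of $\pi_j$,
\begin{equation}\label{eq:positive}
\text{a root $w\in V_c$ has a neighbor in $V_{c'}$ whenever $c'\in(L(w)\cap\cA)-\{c\}$ and $\rho(c,c')>0$.}
\end{equation}

\begin{lem}\label{lem:count}
We have $\displaystyle\sum_{y\in B}\ex(y)+\sum_{u\in X}\phi(u)\le am+(a+1)|X|$.
\end{lem}

\begin{proof}
For $u\in V_c$, let $D(u)=\sum_{c'\in\cA-\{c\}}\rho(c,c')\,d_{V_{c'}}(u)$. Since $\rho(c,c')+\rho(c',c)=2$, we have $\sum_{u\in A}D(u)=2e(A)$.

For a fixed $c\in\cA$, the weight $\rho(c,c')$ is the same for all light $c'\neq c$. Call this weight $\rho_c$, where $\rho_c=1$ if $c$ is light. No weight $\rho(c,c_j)$ exceeds $\rho_c$. Define
\[
\sigma(u)=\begin{cases}
a_0-1+\sum_{j\in[r]}\rho(c,c_j)&\text{if $u\in V_c$ and $c$ is light},\\[2pt]
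a_0\rho_c+\sum_{j\ne i}\rho(c,c_j)&\text{if $u\in V_c$ and $c=c_i$}.
\end{cases}
\]
A list that omits $h$ of the colors $c_j$ contains at least $a_0+h$ light colors. Therefore~\eqref{eq:positive} gives $D(u)\ge\sigma(u)$ for $u\in R$.

For $u\in X$, \eqref{eq:segment} and~\eqref{eq:forced} give $D(u)\ge2\phi(u)-2$, and the definition gives $\sigma(u)\le a-1+\phi(u)$. So $D(u)\ge\sigma(u)-(a+1-\phi(u))$.

Let $p$ be the number of $j$ with $\phi_j>0$. Each $u\in S_0$ has $\sigma(u)=a-1-p$. The values of $\sigma$ on the $r$ classes $V_{c_j}$, taken once per class, sum to $r(r-1)+a_0(r+p)=r(a-1)+a_0p$. Since $|S_0|\le a_0m$, it follows that $\sum_{u\in A}\sigma(u)\ge(a-1)|A|$. Consequently,
\[
a|B|+\sum_{y\in B}\ex(y)=e(A,B)\le k|A|-2e(A)\le(b+1)|A|+\sum_{u\in X}(a+1-\phi(u)).
\]
The result follows from $|A|\le am$ and $|B|>bm$.
\end{proof}

\subsection{Vertices of Large Excess}

From now on we consider a sequence of instances with $k\to\infty$, in which $m\ge3$ may vary arbitrarily. Asymptotic notation refers to this sequence, and we pass to subsequences as needed.

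\begin{lem}\label{lem:structure}
Along a subsequence, there is a set $B'\subseteq B$ such that the following hold with $m'=|B'|/b$.\\
(i) $\sum_{y\in B'}\ex(y)=o(abm)$.\\
(ii) $e(X,B'\cup R)=o(kam)$.\\
(iii) $|R\cap S_i|\le(a_0+i)m'+o(am)$, uniformly for $0\le i\le r$.\\
(iv) $m'\ge m-2-o(m)$.
\end{lem}

\begin{proof}
Let $E=\sum_{y\in B}\ex(y)$. By (C1) and (C2),
\begin{equation}\label{eq:crude}
|X|\le am-|R|\le3E/b.
\end{equation}
So if $E=o(abm)$, then $B'=B$ satisfies all four statements. We may assume that $a/k$ tends to a limit $\alpha$. If $\alpha=1$, then $E\le b|B|=o(abm)$. If $\alpha=0$, then Lemma~\ref{lem:count} and~\eqref{eq:crude} give $E=O(am)=o(abm)$. Thus we may assume $0<\alpha<1$, and it is enough to show $E=o(k^2m)$.

Let $q(w)$ be the number of leaves in $B$ of a root $w$. Let $\kappa(y)$ be the sum of $1/q(w)$ over the roots $w$ of $y$, so that $\sum_{y\in B}\kappa(y)=|R|$. By Lemma~\ref{lem:leaves}, at most $2\sqrt k$ roots of $y$ have $t(y,w)>\sqrt k$. Since $q(w)\le d_B(y)+1+t(y,w)$,
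\begin{equation}\label{eq:kappa}
\kappa(y)\ge\frac{a-\ex(y)-2\sqrt k}{b-\ex(y)+1+\sqrt k}.
\end{equation}

Suppose $\alpha<1/2$. Using $q(w)\le b+1+\sqrt k$ instead gives $\kappa(y)\ge(a-\ex(y))/b-o(1)$. So $|X|\le E/b+o(km)$, and Lemma~\ref{lem:count} gives $(1-(a+1)/b)E=o(k^2m)$, as desired.

Suppose $\alpha>1/2$. Then~\eqref{eq:kappa} gives
\[
\kappa(y)-\frac ab\ge\frac{(a-b)\ex(y)-3k^{3/2}}{b(b-\ex(y)+1+\sqrt k)}\ge\frac{(a-b)\ex(y)}{k^2}-o(1).
\]
For the last step, note that the denominator is at most $k^2$, and that it is $\Theta(k^2)$ whenever the numerator is negative. Summing over $B$ and using $|R|\le am$ gives $E=o(k^2m)$.

It remains to treat $\alpha=1/2$. Choose $h=o(k)$ such that $|a-b|+\sqrt k=o(h)$. Let
\[
Y=\{y\in B:\ex(y)\ge a-h\}\qquad\text{and}\qquad B'=B-Y.
\]
By~\eqref{eq:kappa}, $\kappa(y)\ge1-o(1)$ on $B'$. Hence $|R|\ge|B'|-o(km)$ and $|X|\le|Y|+o(km)$. Lemma~\ref{lem:count} gives
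\[
\sum_{y\in B'}\ex(y)+\sum_{u\in X}\phi(u)+(a+1)(|Y|-|X|)\le o(k^2m).
\]
Therefore,
\begin{equation}\label{eq:tight}
\sum_{y\in B'}\ex(y)+\sum_{u\in X}\phi(u)=o(k^2m),\qquad|X|=|Y|+o(km),\qquad|R|=|B'|+o(km).
\end{equation}
This proves (i). If $|Y|=o(km)$, then $E=o(k^2m)$ and we are done. So we may assume $|Y|=\Omega(km)$.

\medskip\noindent\emph{Proof of (ii) and (iii).} For $w\in R$, let $\delta(w)$ be $b$ minus the number of vertices of $B'$ for which $w$ is clean. Then $\delta(w)\ge0$ by (C2), and $\sum_{w\in R}\delta(w)=o(k^2m)$ by (C1) and~\eqref{eq:tight}. Each vertex of $B'$ has at most one root in $V_{c_j}$, so
\[
b\,|X\cap V_{c_j}|=bm-b\,|R\cap V_{c_j}|\ge|Y|-1-\sum_{w\in R\cap V_{c_j}}\delta(w).
\]
Multiply by $\phi_j\le a$ and sum over $j$. By~\eqref{eq:tight}, we obtain $(|Y|-1)\sum_j\phi_j=o(k^3m)$. Thus $\sum_j\phi_j=o(k^2)$.

For $w\in R$, let $\zeta(w)$ be the number of $j$ such that the color of $w$ is forced for $c_j$. By~\eqref{eq:segment}, $\sum_{w\in R}\zeta(w)\le m\sum_j\phi_j=o(k^2m)$. By~\eqref{eq:positive}, $d_A(w)\ge a-1-\zeta(w)$. Since $d_{B'}(w)\ge b-\delta(w)$, we have $d_Y(w)\le1+\zeta(w)+\delta(w)$. Hence
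\begin{equation}\label{eq:RY}
e(R,Y)=o(k^2m).
\end{equation}

For $y\in Y$ and $c\in L(y)\cap\cA$, the class $V_c$ contains either a neighbor of $y$ in $R$ or two neighbors of $y$ in $X$. So
\[
e(X\cap S_i,Y)\ge2(a_0+i)|Y|-o(k^2m).
\]
Dividing by $k$ gives $|X\cap S_i|\ge(a_0+i)|Y|/b-o(km)$, which with~\eqref{eq:segment} proves (iii). Taking $i=r$ gives $e(X,Y)\ge k|X|-o(k^2m)$, so
\begin{equation}\label{eq:loose}
\sum_{x\in X}d_{V(G)-Y}(x)=o(k^2m).
\end{equation}
This proves (ii).

\medskip\noindent\emph{Proof of (iv).} It suffices to show $|Y|\le k+o(km)$. Suppose instead that $|Y|\ge k+\theta km$ along a subsequence, for some fixed $\theta>0$.

By~\eqref{eq:loose}, there is an integer $\gamma=o(k)$ such that all but $o(km)$ vertices $x\in X$ have $d_A(x)\le\gamma$. Call the vertices of $X$ with this property \emph{loose}. A loose vertex is free for at least $a-1-\gamma$ colors in $\cA$. Call it an \emph{exit} if it is free for at least two light colors. A loose vertex that is not an exit is free for at least $a-2-\gamma$ of $c_1,\dots,c_r$. Since $r\le a-1$, it is free for all but at most $\gamma+1$ of them.

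Call $c\in L(y)\cap\cA$ \emph{good} for $y\in Y$ if $y$ has exactly two neighbors in $V_c$ and both are loose. By~\eqref{eq:RY}, all but $o(km)$ vertices of $Y$ have only $o(k)$ neighbors in $A$ that are not loose. Each of these vertices has $a-o(k)$ good colors, because its degree is at most $k=2a+o(k)$.

Suppose $c$ is good for $y$, with neighbors $x_1,x_2\in V_c$. These cannot both be exits, since otherwise we could move them to distinct light colors and give $c$ to $y$. Thus some loose vertex is not an exit, and so $r\ge a-2-\gamma$. It follows that $a_0=o(k)$ and $|S_0|=o(km)$. We may therefore fix $y\in Y$ for which all but $o(k)$ of $c_1,\dots,c_r$ are good.

We claim that at most $\gamma+2$ of the classes $V_{c_j}$ contain an exit. Otherwise, take a good color $c_i$, with neighbors $x_1,x_2$. Each of $x_1,x_2$ that is not an exit is free for at least two colors $c_j$ whose classes contain an exit. Move it to such a class and remove an exit from that class, using different classes for $x_1$ and $x_2$. If one of $x_1,x_2$ is itself an exit, simply remove it. Give the two removed exits distinct light colors for which they are free, and give $c_i$ to $y$. This is an augmentation, which proves the claim.

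Let $J$ be the set of $j>\gamma+2$ such that $V_{c_j}$ contains no exit. By~\eqref{eq:tight}, at least $(\theta-o(1))km$ loose vertices lie outside $N(y)$. Hence, for at least $(\theta-o(1))k$ indices $j\in J$, we can choose a loose vertex $u_j\in V_{c_j}-N(y)$. For $a-o(k)$ indices $i\in J$, the color $c_i$ is good; let $x_i,x_i'$ be the neighbors of $y$ in $V_{c_i}$.

Among the $\Omega(k^2)$ resulting pairs $(i,j)$, there are only $o(k^2)$ for which $u_j$ is not free for $c_i$ or $x_i$ is not free for $c_j$. Choose any other pair. The vertex $x_i'$ is free for some $c_l$ with $l\le\gamma+2$. Give $c_i$ to both $y$ and $u_j$, give $c_j$ to $x_i$, and give $c_l$ to $x_i'$. Since $l<i,j$, this is an augmentation, a contradiction.
\end{proof}

\section{Finding the Cliques}\label{cliques}

We need one more recoloring. Let $x\in V_c$ be a root of $y\in B$. Let $P(x,y)$ be the set of leaves $u\ne y$ of $x$ with two properties: $f_y(u)\in L(x)\cap L(y)$, and $u$ is both the only neighbor of $x$ and the only neighbor of $y$ with color $f_y(u)$.

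\begin{lem}\label{lem:clique}
The set $P(x,y)\cup\{y\}$ is a clique.
\end{lem}

\begin{proof}
Suppose $u,v\in P(x,y)$ are distinct and nonadjacent. They have different colors in $f_y$. Give $c$ to both $u$ and $v$, give $f_y(u)$ to $x$, and give $f_y(v)$ to $y$. The result is a proper coloring in which the class of $c$ gains one vertex and all other sizes are unchanged. If $c$ is light, it is bounded. If $c=c_l$, then $x\ne z_l$ because $x\in T_l$, and $u,v\in U_{l+1}$ because they are leaves of $x$. In both cases we have an augmentation.
\end{proof}

We can now prove Theorem~\ref{thm:stable}, which we restate.

\begin{restate}
For each $0<\varepsilon<1$ there is a $k_0$ such that the following holds for all $k\ge k_0$. Suppose $\Delta(G)\le k$, $G$ does not contain $K_{k+1}$, and $G$ is not equitably $k$-choosable. Let $m=\lceil|V(G)|/k\rceil$. Then either $k$ is odd and $G=K_{k,k}$, or $m\ge3$ and $G$ has at least $(1-\varepsilon)(m-2)$ vertex disjoint cliques of order at least $(1-\varepsilon)k$.
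\end{restate}

\begin{proof}
Suppose there is a sequence of counterexamples with $k\to\infty$ for some fixed $\varepsilon$. By Theorem~\ref{thm:small}, $m\ge3$. Keeping $m$ fixed in each instance, replace $G$ with a minimal induced subgraph that has no bounded coloring from some $k$-assignment. It suffices to find the cliques in this subgraph. Take $B'$ and $m'$ from Lemma~\ref{lem:structure}; below, (i)--(iv) refer to that lemma. By (iv), $m'\ge(1-o(1))(m-2)\ge m/4$.

Let $\eta=\varepsilon/100$, $s=\max\{a_0,\lceil\eta^2a\rceil\}$, $\cS=\cS_{s-a_0}$, and $S=S_{s-a_0}$. Since $s\ge\eta^2a$, (iii) gives $|R\cap S|\le(1+o(1))sm'$.

\medskip\noindent\emph{Most roots in $S$ have many leaves.} Let $T=B'\cup R$ if $s=a_0$, and let $T=(B'\cup R)-S$ otherwise. By (C1), (C2), and (i), we have $|R|\ge am'-o(am)$. So in both cases $|T|\ge(1-\eta^2-o(1))km'$.

By~\eqref{eq:segment}, there are at least $s|T|-|S|$ pairs $(v,c)$ such that $v\in T$, $c\in L(v)\cap\cS$, and $c$ precedes $v$. For each pair, $v$ has a neighbor in $V_c$ by~\eqref{eq:rootblocked}. By (ii), $v$ has a neighbor in $X\cap V_c$ for only $o(ksm')$ pairs. For every other pair, $v$ is a leaf of a root in $V_c$ or is adjacent to two roots in $V_c$. Writing $\ell(x)$ for the number of leaves of $x$, we obtain
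\[
\sum_{x\in R\cap S}\left(\ell(x)+\frac{k-\ell(x)}2\right)\ge(1-\eta^2-o(1))ksm'.
\]
Hence $\sum_{x\in R\cap S}(k-\ell(x))\le3\eta^2ksm'$. Call $x$ \emph{rich} if $\ell(x)\ge(1-\eta)k$. Then at most $3\eta sm'$ roots in $S$ are not rich.

\medskip\noindent\emph{Most vertices of $B'$ are typical.} Call $y\in B'$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] $\ex(y)\le\eta s$.
\item[(T2)] $L(y)$ omits at most $\eta k$ colors of $\cF$.
\item[(T3)] $y$ lies in a clique of $G[B]$ of order at least $(1-\eta)b$.
\item[(T4)] Some rich root is clean for $y$.
\end{enumerate}

By (i), only $o(bm)$ vertices fail (T1). For (T2), suppose $L(y)$ omits $n_y$ colors of $\cF$, so that it has $a_0+n_y$ light colors. By (C1), (C2), and (iii),
\[
\sum_{y\in B'}(a_0+n_y-3\,\ex(y))\le b\,|R\cap S_0|\le a_0|B'|+o(abm).
\]
So $\sum_{y\in B'}n_y=o(abm)$, and only $o(bm)$ vertices fail (T2).

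For (T3), there are at least $abm'-o(abm)$ pairs consisting of a vertex of $B'$ and a root that is clean for it. Each root is in at most $b$ pairs, and $|R|\le am'+o(am)$. Thus only $o(am)$ roots are in fewer than $(1-\eta)b$ pairs. A vertex satisfying (T1) has at least $a/2$ clean roots. By (C2), it follows that only $o(bm)$ vertices fail (T3).

Finally, a vertex satisfying (T1) has at least $s/2$ clean roots in $S$. By (C2), at most $6\eta bm'$ such vertices fail (T4). So at least $(1-7\eta)bm'$ vertices are typical.

\medskip\noindent\emph{Each typical vertex lies in a large clique.} Let $y$ be typical, let $x$ be a rich root that is clean for $y$, and consider the coloring $f_y$. The roots of $y$ and the clique in (T3) show, using (T1) and (T2), that at least $(1-4\eta)k$ colors of $L(y)$ appear on $N(y)$. So at most $8\eta k$ neighbors of $y$ have a color that lies outside $L(y)$ or is repeated on $N(y)$.

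All leaves of $x$ lie in $N[y]$, so $x$ has at most $\eta k$ colored neighbors outside $N(y)$. By~\eqref{eq:rootblocked}, every light color of $L(x)$ appears on $N[x]$. Hence at most $\eta k$ light colors of $L(x)$ are absent from $N(y)$. By (T2), at most $5\eta k$ colors of $\cF$ are absent from $N(y)$. Therefore at least $(1-6\eta)k$ colors of $L(x)$ appear on $N(y)$, and at most $6\eta k$ neighbors of $y$ have a color outside $L(x)$.

Among the neighbors of $y$ whose color is not repeated on $N(y)$, at most $\eta k$ share their color with a vertex of $N(x)-N(y)$. Altogether,
\[
|P(x,y)|\ge(1-\eta)k-1-8\eta k-6\eta k-\eta k\ge(1-17\eta)k.
\]
Call a clique \emph{large} if it has at least $(1-17\eta)k$ vertices. By Lemma~\ref{lem:clique}, $y$ lies in a large clique, and this clique contains all but at most $17\eta k$ neighbors of $y$.

\medskip\noindent\emph{Counting the cliques.} By (C1) and (T1), each typical vertex has at least $a-20\eta k$ clean roots that lie in large cliques. By (C2), the number of vertices lying in large cliques is therefore at least
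\[
(1-7\eta)m'(b+a-20\eta k)\ge(1-27\eta)km'.
\]

Take a maximal family $\mathcal K$ of vertex disjoint large cliques. Two large cliques with a common vertex lie in its closed neighborhood, so they share more than $k/2+1$ vertices. Thus every vertex of a large clique has at least $k/2$ neighbors in some $K\in\mathcal K$. Each such $K$ has at most $k$ vertices, and at most $k(17\eta k+1)$ edges leave it. So at most $(1+35\eta)k$ vertices have at least $k/2$ neighbors in $K$. It follows that
\[
|\mathcal K|\ge\frac{1-27\eta}{1+35\eta}\,m'\ge(1-\varepsilon)(m-2)
\]
for large $k$. This contradicts the choice of the sequence.
\end{proof}

In particular, if $k\ge k_0$, then a $K_{k+1}$-free graph with $n$ vertices and maximum degree at most $k$ is equitably $k$-choosable whenever more than $2k+2\varepsilon n$ of its vertices lie in no clique of order at least $(1-\varepsilon)k$. For large maximum degree, Conjecture~\ref{conj:two} is thus reduced to graphs that consist almost entirely of nearly largest cliques, apart from at most $2k$ vertices.

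\begin{thebibliography}{99}
\bibitem{CLW94} B.-L. Chen, K.-W. Lih, and P.-L. Wu, Equitable coloring and the maximum degree, \emph{European J. Combin.} 15 (1994), 443--447.
\bibitem{CLSW} Y. Cheng, Z. Li, W. Sun, and G. Wang, A step toward Chen--Lih--Wu conjecture, arXiv:2511.03957.
\bibitem{D26} L. DeBiasio, A shortcut to the Hajnal--Szemer\'edi theorem, arXiv:2612.15724.
\bibitem{ER80} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{GM26} K. Grace and J. A. Mudrock, An upper bound on the proportional choice number of a graph, arXiv:2611.24740.
\bibitem{HS70} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and Its Applications II}, North-Holland, 1970, 601--623.
\bibitem{H01} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.
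\bibitem{KM19} H. Kaul, J. A. Mudrock, M. J. Pelsmajer, and B. Reiniger, Proportional choosability: a new list analogue of equitable coloring, \emph{Discrete Math.} 342 (2019), 2371--2383.
\bibitem{KK08} H. A. Kierstead and A. V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.} 17 (2008), 265--270.
\bibitem{KK12} H. A. Kierstead and A. V. Kostochka, Every 4-colorable graph with maximum degree 4 has an equitable 4-coloring, \emph{J. Graph Theory} 71 (2012), 31--48.
\bibitem{KK13} H. A. Kierstead and A. V. Kostochka, Equitable list coloring of graphs with bounded degree, \emph{J. Graph Theory} 74 (2013), 309--334.
\bibitem{KKX23} H. A. Kierstead, A. Kostochka, and Z. Xiang, Equitable list coloring of planar graphs with given maximum degree, arXiv:2309.00989.
\bibitem{KKX25} H. A. Kierstead, A. Kostochka, and Z. Xiang, Results and problems on equitable coloring of graphs, arXiv:2504.14711.
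\bibitem{KP03} A. V. Kostochka, M. J. Pelsmajer, and D. B. West, A list analogue of equitable coloring, \emph{J. Graph Theory} 44 (2003), 166--177.
\bibitem{LW96} K.-W. Lih and P.-L. Wu, On equitable coloring of bipartite graphs, \emph{Discrete Math.} 151 (1996), 155--160.
\bibitem{M26} J. A. Mudrock, Improved bounds on proportional choice numbers, arXiv:2610.33914.
\bibitem{V76} V. G. Vizing, Coloring the vertices of a graph in prescribed colors, \emph{Diskret. Analiz} 29 (1976), 3--10.
\bibitem{Z18} M. Zaj\k{a}c, A short proof of Brooks' theorem, arXiv:1805.11176.
\end{thebibliography}

\end{document}
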